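\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\cc}{{}^\frown}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[On analytic extensions of cosmic spaces]{On analytic extensions of cosmic spaces and function spaces}
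\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic spaces are the regular continuous images of separable metrizable spaces. Christensen asked whether each of them embeds into a continuous image of a Polish space. This is known to be true if the larger space is only required to be Hausdorff. We show in ZFC that the answer is negative in the class of regular spaces, and we determine which function spaces are counterexamples. For a Tychonoff space $X$, the space $C_p(X)$ embeds into a regular analytic space if and only if $X$ is cosmic and $\sigma$-compact. For a metrizable space $X$, the space $C_c(X)$ embeds into a regular analytic space if and only if $X$ is a countable union of closed Polish subspaces. In particular, the locally convex $\Pp_0$-space $C_c(\QQ^\w)$ admits no such embedding. We also give a first countable counterexample.
\end{abstract}

\maketitle

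\section{Introduction}

Unless the contrary is stated, a space is a nonempty regular $T_1$-space. By $C_p(X)$ and $C_c(X)$ we denote the set $C(X)$ of continuous real-valued functions on $X$ with the pointwise and the compact-open topology, respectively. The Baire space $\w^\w$ is denoted by $\PP$.

Three classes generalize separable metrizable spaces by means of countable networks. They are the \emph{cosmic} spaces and the \emph{$\aleph_0$-spaces} of Michael \cite{Mich}, and the \emph{$\Pp_0$-spaces} of Banakh \cite{Banakh}, defined by the existence of a countable network, $k$-network and Pytkeev network, respectively. Each class contains the next one; see \cite{GK} for these classes and their nonseparable versions. Much of their usefulness comes from function spaces. For a Tychonoff space $X$, the space $C_p(X)$ is cosmic if and only if $X$ is \cite[I.1.3]{Arh}, and $C_c(X)$ is a $\Pp_0$-space whenever $X$ is an $\aleph_0$-space (\cite{Banakh}, see also \cite{GK,TZ}).

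Michael proved that a space is cosmic if and only if it is a continuous image of a separable metrizable space. The continuous images of Polish spaces, or equivalently of $\PP$, are called \emph{analytic}. They are the cosmic spaces to which the main theorems of descriptive set theory and topological measure theory apply. Since a separable metrizable space has a Polish completion, one may hope to complete an arbitrary cosmic space in the following sense.

\begin{definition}
An \emph{analytic extension} of a space $T$ is a (regular) analytic space which contains a homeomorphic copy of $T$.
\end{definition}

\begin{problem}\label{prob}
Does every cosmic space have an analytic extension?
\end{problem}

The problem goes back to Christensen \cite{Chr}. If the larger space need not be regular, the answer is positive: Be\v{s}lagi\'c \cite{Bes} embedded every cosmic space into a Lusin space, that is, into a Hausdorff one-to-one continuous image of a Polish space (see also \cite{Cal82}). For regular extensions we know of no answer in the literature.

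The closest earlier results concern function spaces. Calbrix \cite{Cal85}, extending a theorem of Christensen, proved that $X$ is $\sigma$-compact whenever $C_p(X)$ is itself analytic. Arhangel'skii and Calbrix \cite{AC} obtained the same conclusion for a cosmic $X$ such that $C_p(X)$ lies in a $K$-analytic subspace of $\RR^X$. These theorems do not settle Problem \ref{prob}, because the evaluations $f\mapsto f(x)$ need not extend continuously over an abstract extension of $C_p(X)$. Tamano and Todor\v{c}evi\'c \cite{TT} considered a different kind of embedding. They showed that $X$ is a countable union of metrizable compacta if $C_p(X)$ embeds into a countable product of paracompact $F_\sigma$-metrizable spaces.

Our first theorem solves Problem \ref{prob} in the negative.

\begin{theorem}\label{tCp}
For a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $C_p(X)$ has an analytic extension.
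\item[{\rm (ii)}] $X$ is cosmic and $\sigma$-compact.
\end{enumerate}
\end{theorem}

For the compact-open topology the dividing line lies elsewhere.

\begin{definition}
A metrizable space is called \emph{$F_\sigma$-Polish} if it is a countable union of closed Polish subspaces.
\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{tCc}
For a metrizable space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $C_c(X)$ has an analytic extension.
\item[{\rm (ii)}] $X$ is $F_\sigma$-Polish.
\end{enumerate}
\end{theorem}

Both theorems are proved in ZFC, with no definability assumption on $X$. For metrizable $X$ they give this diagram, in which no horizontal arrow can be reversed.
\[
\xymatrix@C=14pt{
\txt{$X$ is $\sigma$-compact}\ar@{=>}[r]\ar@{<=>}[d] &
\txt{$X$ is $F_\sigma$-Polish}\ar@{=>}[r]\ar@{<=>}[d] &
\txt{$X$ is separable}\ar@{<=>}[d]\\
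\txt{$C_p(X)$ has an\\ analytic extension}\ar@{=>}[r] &
\txt{$C_c(X)$ has an\\ analytic extension}\ar@{=>}[r] &
\txt{$C_c(X)$ is a\\ $\Pp_0$-space}
}
\]
So Problem \ref{prob} has a negative answer even for the smallest of the three classes above.

\begin{corollary}\label{cMain}
The cosmic space $C_p(\PP)$ and the $\Pp_0$-space $C_c(\QQ^\w)$ have no analytic extensions. The space $C_c(\PP)$ has an analytic extension, although it is not analytic.
\end{corollary}

In Section \ref{secScheme} we isolate the only consequence of an analytic extension that we use. In Section \ref{secCp} we prove Theorem \ref{tCp} and construct a first countable counterexample to Problem \ref{prob} (Example \ref{exa}). The two implications of Theorem \ref{tCc} are proved in Sections \ref{secNec} and \ref{secSuf}. The last section ends with some open questions.

\section{Analytic extensions and schemes}\label{secScheme}

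For $s\in\w^{<\w}$ we denote by $|s|$ the length of $s$, by $s\cc i$ its extension by a term $i$, and by $[s]$ the set of all $\alpha\in\PP$ extending $s$. The initial segment of $\alpha$ of length $k$ is $\alpha|k$. A \emph{scheme} is a family of sets $(N_s)_{s\in\w^{<\w}}$ such that $N_s=\bigcup_{i\in\w}N_{s\cc i}$ for all $s$.

Spaces with analytic extensions are cosmic, and their class is closed under subspaces and countable products. The regularity of the extension enters through the next lemma.

\begin{lemma}\label{lScheme}
If a space $T$ has an analytic extension, then there is a scheme $(N_s)$ with $N_\emptyset=T$ and the following property:
\begin{itemize}
\item[$(*)$] for every $z\in T$ and every neighborhood $U$ of $z$ there is a neighborhood $O$ of $z$ such that for no $\alpha\in\PP$ do all the sets $N_{\alpha|k}$, $k\in\w$, meet both $O$ and $T\setminus U$.
\end{itemize}
\end{lemma}

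\begin{proof}
Let $\varphi$ be a continuous map of $\PP$ onto a regular space $Z\supset T$. Set $N_s:=\varphi([s])\cap T$. Given $z$ and $U$, choose open sets $O',U'$ in $Z$ with $z\in O'\subset\overline{O'}\subset U'$ and $U'\cap T\subset U$, and put $O:=O'\cap T$. For each $\alpha\in\PP$ the point $\varphi(\alpha)$ lies in one of the open sets $U'$ and $Z\setminus\overline{O'}$. That set contains $\varphi([\alpha|k])$ for some $k$.
\end{proof}

Whenever $X$ is separable and metrizable, we fix a metric compactification $(Y,d)$ of $X$ and a countable base $\BB$ of $Y$ with $Y\in\BB$ and $\emptyset\notin\BB$. The remainder $Y\setminus X$ is denoted by $R$.

In Lemmas \ref{lFree} and \ref{lCont} we glue together counterexamples chosen in shrinking neighborhoods of a point of $R$. This device comes from the proof of Christensen's characterization of Polish spaces by means of compact sets \cite{Chr}.

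\section{The topology of pointwise convergence}\label{secCp}

Until the proof of Theorem \ref{tCp}, the space $X$ is separable and metrizable. For $E\subset C(X)$ and a closed discrete (hence countable) subset $D$ of $X$ set
\[
E|D:=\{f|_D:\ f\in E,\ f(D)\subset\{0,1\}\}\subset\{0,1\}^D .
\]

\begin{definition}
A set $E\subset C(X)$ is \emph{free over} $V\in\BB$ if, for every closed discrete subset $D$ of $X$ contained in $V$, the set $E|D$ is nonmeager in each nonempty open subset of $\{0,1\}^D$.
\end{definition}

Taking $D=\{u\}$ we see that, for every $u\in V\cap X$, such a set $E$ contains functions $f,g$ with $f(u)=0$ and $g(u)=1$.

\begin{lemma}\label{lFree}
Let $E=\bigcup_{i\in\w}E_i$ be free over $V\in\BB$, and let $v\in V\cap R$. Then some $E_i$ is free over some $V'\in\BB$ containing $v$.
\end{lemma}

\begin{proof}
Suppose not. Let $(i_p)_{p\in\w}$ list each natural number infinitely often. By recursion on $p$ choose $V_p\in\BB$, a closed discrete subset $D_p\subset V_p$ of $X$, a finite set $F_p\subset D_p$ and $e_p\in\{0,1\}^{F_p}$ so that
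\begin{itemize}
\item $v\in V_p\subset V\setminus\bigcup_{q<p}F_q$ and $\diam V_p<2^{-p}$;
\item the set of members of $E_{i_p}|D_p$ extending $e_p$ is meager in $\{0,1\}^{D_p}$.
\end{itemize}
The first condition can be met because $v\notin X$, and the second because $E_{i_p}$ is not free over $V_p$. The sets $V_p$ converge to $v$, so $D:=\bigcup_pD_p$ is closed and discrete in $X$.

Fix $i$. The finite sets $F_p$ are pairwise disjoint. Hence the points of $\{0,1\}^D$ which extend $e_p$ for some $p$ with $i_p=i$ form a dense open set. For each such $p$ the members of $E_i|D$ extending $e_p$ form a meager set, since the projection $\{0,1\}^D\to\{0,1\}^{D_p}$ is continuous and open. So $E_i|D$ is meager. Then $E|D$ is meager as well, a contradiction.
\end{proof}

\begin{proposition}\label{pFree}
Let $(E_s)$ be a scheme of subsets of $C(X)$ such that $E_\emptyset$ is free over $V_0\in\BB$. Then there is a $\sigma$-compact set $S\subset X$ with the following property: for every $u\in(V_0\cap X)\setminus S$ there is $\alpha\in\PP$ such that each $E_{\alpha|k}$ contains functions $f_k,g_k$ with $f_k(u)=0$ and $g_k(u)=1$.
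\end{proposition}

\begin{proof}
For each pair $(s,V)$ such that $E_s$ is free over $V\in\BB$, set
\[
S(s,V):=V\setminus\bigcup\{V'\in\BB:\ E_{s\cc i}\text{ is free over }V'\text{ for some }i\}.
\]
This set is locally closed in $Y$, so it is $\sigma$-compact. By Lemma \ref{lFree} it is contained in $X$. Let $S$ be the union of these countably many sets. If $u\in(V_0\cap X)\setminus S$, then starting from $(\emptyset,V_0)$ we can choose recursively $\alpha\in\PP$ and sets $V_k\in\BB$ such that $u\in V_k$ and $E_{\alpha|k}$ is free over $V_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCp}]
(ii)$\Rightarrow$(i) Write $X=\bigcup_nK_n$ with $K_n$ compact. Each $K_n$ is cosmic and hence metrizable. So $C_p(K_n)$ is analytic, being a continuous image of the separable Banach space $C(K_n)$. The restriction maps embed $C_p(X)$ into $\prod_nC_p(K_n)$.

(i)$\Rightarrow$(ii) Assume first that $X$ is separable and metrizable. Let $(N_s)$ be the scheme given by Lemma \ref{lScheme} for $T=C_p(X)$. For $V\in\BB$ consider the scheme
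\[
E^V_s:=\{f\in N_s:\ f=0\text{ on }X\setminus V\}.
\]
By the Tietze theorem, $E^V_\emptyset$ is free over $V$. Let $S_V\subset X$ be the $\sigma$-compact set given by Proposition \ref{pFree}. We show that $X=\bigcup_{V\in\BB}S_V$.

Let $u\in X$. Apply $(*)$ to the zero function and $U:=\{f:|f(u)|<1\}$ to get a neighborhood $O$. There is a finite set $F\subset X$ such that $O$ contains all functions vanishing on $F$. Choose $V\in\BB$ with $u\in V$ and $V\cap F\subset\{u\}$. If $u\notin S_V$, we obtain $\alpha\in\PP$ and $f_k,g_k\in E^V_{\alpha|k}\subset N_{\alpha|k}$ with $f_k(u)=0$ and $g_k(u)=1$. Then $f_k$ vanishes on $F$, so $f_k\in O$, while $g_k\notin U$. This contradicts $(*)$. Thus $X$ is $\sigma$-compact.

Now let $X$ be arbitrary. As $C_p(X)$ is cosmic, so is $X$. If a metrizable space $M$ is a continuous image of $X$, then $M$ is separable and $C_p(M)$ embeds into $C_p(X)$. Hence $M$ is $\sigma$-compact by the first part. It remains to apply Okunev's theorem \cite{Oku}: a cosmic space all of whose metrizable continuous images are $\sigma$-compact is itself $\sigma$-compact.
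\end{proof}

\begin{example}\label{exa}
There is a first countable zero-dimensional cosmic space $\Omega$ without analytic extensions. It is the union of a closed copy of $\PP$ and an open separable metrizable subspace.
\end{example}

\begin{proof}
Let $M$ be the set of continuous functions $\PP\to\{0,1\}$. Give it the topology generated by the sets $\{f: f=i\text{ on }[t]\}$, where $t\in\w^{<\w}$ and $i\in\{0,1\}$, and by their complements. Then $M$ is zero-dimensional, separable and metrizable, and all evaluations are continuous on $M$. Put $\Omega:=\PP\cup(M\times\w^{<\w})$ and, for $s\in\w^{<\w}$ and $u\in\PP$,
\[
C_s:=[s]\cup\{(f,t):t\supseteq s\},\qquad Z_u:=\{(f,t):\ t\subset u,\ f(u)=1\}.
\]
Declare $M\times\w^{<\w}$, with the second factor discrete, to be an open subspace. Take the sets $C_{u|n}\setminus Z_u$, $n\in\w$, as a base at $u\in\PP$. The set $Z_u$ is clopen in $M\times\w^{<\w}$, and it misses $C_{u'|n}$ if $u'\ne u$ and $n$ is large. It follows that this defines a topology in which all the sets $C_s$, $Z_u$ and $M\times\{t\}$ are clopen. So $\Omega$ is Hausdorff, zero-dimensional and first countable. It is cosmic because it is a union of two separable metrizable subspaces.

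Suppose that a scheme $(N_s)$ with $N_\emptyset=\Omega$ satisfies $(*)$. For $t\in\w^{<\w}$ set $E^t_s:=\{f\in M:(f,t)\in N_s\}$. Take $X=\PP$. Disjoint closed subsets of $\PP$ are separated by clopen sets, so $E^t_\emptyset=M$ is free over $Y$. Let $S_t\subset\PP$ be the $\sigma$-compact set given by Proposition \ref{pFree}, and pick $u\in\PP\setminus\bigcup_tS_t$. Let $O$ correspond by $(*)$ to the neighborhood $U:=\Omega\setminus Z_u$ of $u$. Choose $t\subset u$ with $C_t\setminus Z_u\subset O$. Since $u\notin S_t$, there is $\alpha$ such that each $N_{\alpha|k}$ contains points $(f_k,t)$ and $(g_k,t)$ with $f_k(u)=0$ and $g_k(u)=1$. The first point lies in $O$ and the second lies outside $U$, a contradiction.
\end{proof}

\section{The compact-open topology: necessity}\label{secNec}

In this section $X$ is a metrizable space such that $C_c(X)$ has an analytic extension. Then $C_p(X)$ is cosmic, so $X$ is separable. Fix a scheme $(N_s)$ satisfying $(*)$ for $T=C_c(X)$. We may assume that $R\neq\emptyset$. Set $X_0:=X\cap\overline R$, where closures are taken in $Y$. The set $X\setminus X_0=Y\setminus\overline R$ is $\sigma$-compact, so we have to show that $X_0$ is a countable union of closed Polish subspaces. We first prove that $X_0$ is an analytic subset of $Y$.

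Let $(r_n)_{n\in\w}$ be a dense sequence in $R$. Call a set $A\subset\w$ \emph{admissible} if the closure of $\{r_n:n\in A\}$ is contained in $R$. For an admissible $A$ and $j\in\PP$ define
\[
f_{A,j}(x):=\sum_{n\in A}\max\big\{0,\ 2-2^{\,n+j(n)+1}d(x,r_n)\big\},\qquad x\in X.
\]
The $n$th summand vanishes outside the open ball of radius $2^{-n-j(n)}$ about $r_n$. Hence the sum is locally finite on $X$, and $f_{A,j}\in C(X)$.

Let $\sigma\in\w^{<\w}$ and $\psi:\w^{<\w}\to\w$. For a finite or infinite sequence $\tau$ we write $\tau\succeq_\psi\sigma$ if $\tau$ extends $\sigma$ and $\tau(n)\ge\psi(\tau|n)$ for all $n\geq|\sigma|$ in the domain of $\tau$. This kind of domination is familiar from Hechler forcing. For $m\in\PP$, the inequality $\sigma\ge m$ means that $\sigma(n)\ge m(n)$ for all $n<|\sigma|$.

\begin{definition}
A triple $\theta=(s,\sigma,V)\in\w^{<\w}\times\w^{<\w}\times\BB$ is \emph{thick} if, for every admissible $A_0$ with $\{r_n:n\in A_0\}\subset V$ and every $\psi:\w^{<\w}\to\w$, there are an admissible $A\supset A_0$ and $j\in\PP$ such that $j\succeq_\psi\sigma$ and $f_{A,j}\in N_s$.

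A \emph{$\psi$-successor} of $\theta$ is a thick triple $(s\cc i,\tau,V')$ with $i\in\w$ and $\tau\succeq_\psi\sigma$.
\end{definition}

The triple $\theta_0:=(\emptyset,\emptyset,Y)$ is thick. A thick triple remains thick if $V$ is replaced by a smaller member of $\BB$. The next two lemmas show that a chain of thick triples can always be continued at a point of $R$, while a chain that grows fast enough cannot stay on a compact subset of $X_0$ forever.

\begin{lemma}\label{lCont}
Let $\theta=(s,\sigma,V)$ be thick, $v\in V\cap R$ and $\psi:\w^{<\w}\to\w$. Then $\theta$ has a $\psi$-successor $(s\cc i,\tau,V')$ with $v\in V'$.
\end{lemma}

\begin{proof}
Suppose not. Let $H:=\{\tau\in\w^{<\w}:\tau\succeq_\psi\sigma\}$. For $(\tau,i)\in H\times\w$ choose $V_{\tau,i}\in\BB$ with $v\in V_{\tau,i}\subset V$, in such a way that the diameters tend to $0$ along an enumeration of $H\times\w$. No triple $(s\cc i,\tau,V_{\tau,i})$ is thick. Let an admissible set $A_{\tau,i}$ and a function $\psi_{\tau,i}$ witness this. The sets $V_{\tau,i}$ converge to $v\in R$, so $A_0:=\bigcup_{\tau,i}A_{\tau,i}$ is admissible. For $\rho\in\w^{<\w}$ put
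\[
\psi^*(\rho):=\max\big(\{\psi(\rho)\}\cup\{\psi_{\tau,i}(\rho):\ \tau\in H,\ \tau\subseteq\rho,\ i\le|\tau|\}\big).
\]
As $\theta$ is thick, there are an admissible $A\supset A_0$ and $j\succeq_{\psi^*}\sigma$ with $f_{A,j}\in N_s$. Choose $i$ with $f_{A,j}\in N_{s\cc i}$ and set $\tau:=j|\max\{i,|\sigma|\}$. Then $\tau\in H$, $A\supset A_{\tau,i}$ and $j\succeq_{\psi_{\tau,i}}\tau$. This contradicts the choice of $A_{\tau,i}$ and $\psi_{\tau,i}$.
\end{proof}

\begin{lemma}\label{lBlock}
For every nonempty compact set $K\subset X_0$ there is $m\in\PP$ with the following property. There do not exist $\alpha\in\PP$ and thick triples $(\alpha|k,\sigma_k,V_k)$, $k\in\w$, such that $\sigma_k\ge m$ and $V_k\cap K\ne\emptyset$ for all $k$.
\end{lemma}

\begin{proof}
Let $(s_p,\tau_p,W_p)$, $p\in\w$, list all thick triples whose third term meets $K$. As $K\subset\overline R$, for each $p$ there is $n$ with $r_n\in W_p$ and $d(r_n,K)<2^{-p}$. Thickness with $A_0=\{n\}$ gives a function $g_p=f_{A,j}\in N_{s_p}$ with $n\in A$. Since $X$ is dense in $Y$, there is $x_p\in X$ so close to $r_n$ that $g_p(x_p)>1$ and $d(x_p,K)<2^{-p}$. The set $K^+:=K\cup\{x_p:p\in\w\}$ is compact.

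Apply $(*)$ to the zero function and $U:=\{f:|f|<1\text{ on }K^+\}$ to get a neighborhood $O$. There is a nonempty compact set $K'\subset X$ such that $O$ contains all functions vanishing on $K'$. Choose $m\in\PP$ with $2^{-m(n)}\le d(r_n,K')$ for all $n$. Then $f_{A,j}\in O$ whenever $j(n)\ge m(n)$ for all $n$.

Suppose that $\alpha$ and triples $(\alpha|k,\sigma_k,V_k)$ as in the statement exist. Thickness with $A_0=\emptyset$ and $\psi(\rho):=m(|\rho|)$ shows that each $N_{\alpha|k}$ meets $O$. Also, each $N_{\alpha|k}$ contains one of the functions $g_p$, and these lie outside $U$. This contradicts $(*)$.
\end{proof}

\begin{proposition}\label{pAnalytic}
The set $X_0$ is an analytic subset of $Y$.
\end{proposition}

\begin{proof}
For a thick triple $\theta=(s,\sigma,V)$, let $\Gamma_\theta$ be the set of pairs $(y,\psi)\in Y\times\w^{\w^{<\w}}$ such that $y\notin V'$ for every $\psi$-successor $(s\cc i,\tau,V')$ of $\theta$. For a finite $\tau$ the condition $\tau\succeq_\psi\sigma$ involves only finitely many values of $\psi$. So $\Gamma_\theta$ is closed, and the set
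\[
S_\theta:=\{y\in V\cap\overline R:\ (y,\psi)\in\Gamma_\theta\text{ for some }\psi\}
\]
is analytic. By Lemma \ref{lCont}, $S_\theta\subset X_0$.

Let $u\in X_0$. Take $m$ from Lemma \ref{lBlock} for $K=\{u\}$ and put $\psi(\rho):=m(|\rho|)$. If $u$ belonged to no $S_\theta$, we could start from $\theta_0$ and pass infinitely often to a $\psi$-successor whose third term contains $u$. This is impossible by the choice of $m$. Thus $X_0$ is the union of the countably many sets $S_\theta$.
\end{proof}

This allows us to use the following result.

\begin{theorem}[Solecki \cite{Sol}]\label{tSol}
Let $\II$ be a family of closed subsets of a Polish space, and let $A$ be an analytic subset of that space. If $A$ cannot be covered by countably many members of $\II$, then $A$ contains a $G_\delta$-set which cannot be so covered.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tCc}, {\rm (i)$\Rightarrow$(ii)}]
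Let $\II$ be the family of closed sets $C\subset Y$ such that $C\cap X$ is a $G_\delta$-set in $Y$. Suppose that $X$ is not $F_\sigma$-Polish. Then $X_0$ is not covered by countably many members of $\II$. By Proposition \ref{pAnalytic} and Theorem \ref{tSol}, the same is true of some $G_\delta$-subset $G$ of $Y$ contained in $X_0$. Removing from $G$ all relatively open sets which are so covered, we may assume that no nonempty relatively open subset of $G$ is covered by countably many members of $\II$. Write $G=\bigcap_nG_n$ with $G_n$ open in $Y$, and set $F:=\overline G\subset\overline R$. Then
\begin{equation}\label{eNowhere}
X\cap F\cap V\text{ is not a $G_\delta$-set in $Y$ whenever $V$ is open and meets }F.
\end{equation}
Indeed, otherwise take an open set $W$ meeting $G$ with $\overline W\subset V$. The set $F\cap\overline W$ would belong to $\II$ and cover $G\cap W$.

We shall construct a compact set $K\subset X\cap F$ for which Lemma \ref{lBlock} fails. Fix for a moment a thick triple $\theta=(s,\sigma,V)$ with $V\cap F\ne\emptyset$. Consider pairs $(\tau,W)$, where $\tau\in\w^{<\w}$ extends $\sigma$ and $W\subset V$ is open. The \emph{$\theta$-good} pairs form the smallest family satisfying these two rules:
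\begin{itemize}
\item[(a)] if there is a thick triple $(s\cc i,\tau,V')$ with $V'\subset W$ and $V'\cap F\ne\emptyset$, then $(\tau,W)$ is $\theta$-good;
\item[(b)] if there is $q\in X\cap F\cap W$ such that, for every open $W'$ with $q\in W'\subset W$, the pair $(\tau\cc l,W')$ is $\theta$-good for infinitely many $l$, then $(\tau,W)$ is $\theta$-good.
\end{itemize}
Generating the family by transfinite recursion, we assign an ordinal rank to each $\theta$-good pair. The pairs of rank $0$ are those given by (a). A pair of positive rank satisfies (b) with pairs $(\tau\cc l,W')$ of smaller rank.

\begin{claim}\label{clGood}
The pair $(\sigma,V)$ is $\theta$-good.
\end{claim}

\begin{proof}
Suppose not. For $\tau\supseteq\sigma$ and $k\in\w$ define open subsets of $V$ by
\begin{align*}
B_\tau&:=\bigcup\{W:\ (\tau,W)\text{ is not $\theta$-good}\},\\
O_{\tau,k}&:=\bigcup\{W:\ \text{none of the pairs }(\tau\cc l,W),\ l\ge k,\text{ is $\theta$-good}\},
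\end{align*}
and put $O_\tau:=\bigcup_kO_{\tau,k}$. Then $B_\sigma=V$, and $O_{\tau,k}\subset B_{\tau\cc l}$ for $l\ge k$. Rule (b) gives $X\cap F\cap B_\tau\subset O_\tau$. Therefore the $G_\delta$-set
\[
H:=F\cap V\cap\bigcap_{\tau\supseteq\sigma}\big((Y\setminus B_\tau)\cup O_\tau\big)
\]
contains $X\cap F\cap V$. By \eqref{eNowhere} there is a point $v\in H\cap R$.

If $v\in B_\tau$, let $\psi(\tau)$ be a number $k$ with $v\in O_{\tau,k}$. Let $\psi$ be $0$ elsewhere. By induction on $|\tau|$ we get $v\in B_\tau$ for every finite $\tau\succeq_\psi\sigma$. Lemma \ref{lCont} gives a $\psi$-successor $(s\cc i,\tau,V')$ of $\theta$ with $v\in V'$. As $v\in B_\tau$, there is an open $W\ni v$ such that $(\tau,W)$ is not $\theta$-good. Shrinking $V'$ we may assume that $v\in V'\subset W$. Since $v\in F$, this contradicts rule (a).
\end{proof}

Now we build a tree of height $\w$. Each node has a label $(\theta,\tau,W)$, where $\theta=(s,\sigma,V)$ is a thick triple, $V$ meets $F$, and $(\tau,W)$ is $\theta$-good. The root has the label $(\theta_0,\emptyset,Y)$. The children of a node $t$ labeled $(\theta,\tau,W)$ are defined as follows.
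\begin{itemize}
\item Let $(\tau,W)$ have rank $0$. Take a thick triple $\theta'=(s\cc i,\tau,V')$ as in (a). Since $G$ is dense in $F$, we can shrink $V'$ around a point of $G$ so that $\overline{V'}\subset W\cap G_{|s|}$ and $\diam V'<2^{-|s|}$. The node $t$ gets a single child, labeled $(\theta',\tau,V')$. This label is allowed by Claim \ref{clGood}.
\item Let $(\tau,W)$ have positive rank, as witnessed by a point $q_t\in X\cap F\cap W$. For $p\in\w$ let $W_p:=\{y\in W:d(y,q_t)<2^{-p}\}$, and choose $l_p\ge p$ such that $(\tau\cc l_p,W_p)$ is $\theta$-good of smaller rank. The children of $t$ are labeled $(\theta,\tau\cc l_p,W_p)$, $p\in\w$.
\end{itemize}
Ranks decrease at steps of the second kind, so every infinite branch $b$ contains infinitely many nodes of rank $0$. Hence the sets $W$ along $b$ decrease, their diameters tend to $0$, and their intersection is a single point $y_b\in\bigcap_nG_n=G$. Let $K\subset X\cap F\subset X_0$ consist of all the points $q_t$ and $y_b$.

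We check that $K$ is compact. For a node $t$ labeled $(\theta,\tau,W)$, let $K_t\subset W$ consist of the points $q_{t'}$, where $t'$ is $t$ or a descendant of $t$, and the points $y_b$, where $b$ passes through $t$. Given a sequence in $K$, call $t$ \emph{large} if $K_t$ contains infinitely many of its terms. The root is large. If some large node $t$ has no large child, then $t$ has positive rank and a subsequence converges to $q_t$. Otherwise there is an infinite branch $b$ of large nodes, and a subsequence converges to $y_b$.

Finally, let $m\in\PP$ be arbitrary. Go up the tree, choosing at each node $(\theta,\tau,W)$ of positive rank a child with $l_p\ge m(|\tau|)$. The thick triples met along the resulting branch $b$ have the form $(\alpha|k,\sigma_k,V_k)$, $k\in\w$, for a single $\alpha\in\PP$. They satisfy $\sigma_k\ge m$ and $y_b\in V_k\cap K$. This contradicts Lemma \ref{lBlock}.
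\end{proof}

\section{The compact-open topology: sufficiency}\label{secSuf}

Let $\UU$ be the subspace of $\PP$ consisting of the nondecreasing sequences. For $u\in\UU$ and $\ell\in\w$ set
\[
K_u:=\{x\in\PP: x(i)\le u(i)\text{ for all }i\},\quad
N(u,\ell):=\{x\in\PP:x(i)\le u(i)\text{ for }i<\ell\}.
\]
Every compact subset of $\PP$ lies in some $K_u$. The open sets $N(u,\ell)$ form a neighborhood base of the compact set $K_u$, and
\begin{equation}\label{eN}
N(u,\ell)=\bigcup\{K_{u'}:\ u'\in\UU\cap[u|\ell]\}.
\end{equation}
For a continuous $h:\PP\to[0,1]$ put $\widehat h(u):=\max_{K_u}h$. Special cofinal families of compact sets were used by Gartside and Reznichenko \cite{GR} to show that $C_c(\PP)$ is stratifiable. The next lemma is in the same spirit.

\begin{lemma}\label{lKonig}
There is a separable closed subspace $B$ of the Banach space of bounded continuous functions on $\UU$ which contains $\widehat h$ for every continuous $h:\PP\to[0,1]$.
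\end{lemma}

\begin{proof}
For a clopen $W\subset\PP$ let $U_W:=\{u\in\UU:K_u\cap W\ne\emptyset\}$. Let $x\in K_u\cap W$ and $[x|n]\subset W$. Replacing the later terms of $x$ by zeros, we see that
\begin{equation}\label{eUp}
u'\in U_W\quad\text{whenever $u'\in\UU$ and $u'(k)\ge x(k)$ for all }k<n.
\end{equation}
So $U_W$ is open. If $K_u$ misses $W$, then so does some $N(u,\ell)$. Hence $U_W$ is also closed, by \eqref{eN}.

Call $s\in\w^{<\w}$ \emph{mixed} if $[s]$ meets both $U_W$ and $\UU\setminus U_W$. The mixed sequences form a tree, which has no infinite branch because $U_W$ is clopen. Let $s$ be mixed. Take $u\in U_W\cap[s]$, and take $x$ and $n\geq 1$ as above. Members of $\UU$ are nondecreasing, so \eqref{eUp} gives $\UU\cap[s\cc i]\subset U_W$ for all $i\ge\max_{k<n}x(k)$. Thus the tree is finitely branching, and it is finite by K\"onig's lemma. Moreover, for each mixed $s$ only finitely many sets $[s\cc i]$ meet $\UU\setminus U_W$. Consequently $\UU\setminus U_W$ is a finite union of sets of the form $\UU\cap[t]$.

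So there are only countably many different sets $U_W$. Let $B$ be the closed linear span of their indicator functions. Let $h$ be continuous with finitely many values $a_1<\dots<a_r$ in $[0,1]$. Put $a_0:=0$ and $W_i:=\{x: h(x)\ge a_i\}$. Then $\widehat h=\sum_{i=1}^r(a_i-a_{i-1})\mathbf 1_{U_{W_i}}\in B$. Every continuous $h:\PP\to[0,1]$ is a uniform limit of such functions, and the map $h\mapsto\widehat h$ does not increase uniform distances.
\end{proof}

\begin{lemma}\label{lParam}
Let $X$ be separable and metrizable, $O\subset X$ open, and $L\subset O$ a nonempty Polish subspace. Then there is a continuous map $p:\PP\to O$ with the following property. For every compact $K\subset L$ there is $u\in\UU$ such that $K\subset p(K_u)$ and, for every $\ell\in\w$, the closure of $p(N(u,\ell))$ in $X$ is a neighborhood of $K$.
\end{lemma}

\begin{proof}
Let $\Lambda=(\w\times\w)\cup\{\infty\}$ be the metric fan: the points $(l,i)$ are isolated, and the sets $\{\infty\}\cup\{(l,i):l\ge l_0\}$ form a base at $\infty$. Let $(z_i)$ be a dense sequence in $O$. The set
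\[
Z:=(L\times\{\infty\})\cup\{(x,(l,i))\in L\times\Lambda:\ d(x,z_i)\le2^{-l}\}
\]
is closed in $L\times\Lambda$ and hence is Polish. The map $e:Z\to O$ given by $e(x,\infty):=x$ and $e(x,(l,i)):=z_i$ is continuous. Every Polish space is the image of a closed subset of $\PP$ under a perfect map, and nonempty closed subsets of $\PP$ are retracts of $\PP$. So we can take a perfect surjection $\pi:P_0\to Z$ with $P_0$ closed in $\PP$, and a retraction $\rho:\PP\to P_0$. Set $p:=e\circ\pi\circ\rho$.

Given $K$, choose $u$ with $\pi^{-1}(K\times\{\infty\})\subset K_u$. Then $K\subset p(K_u)$. As $\pi$ is closed, $\pi(N(u,\ell)\cap P_0)$ is a neighborhood of $K\times\{\infty\}$ in $Z$. So for each $x\in K$ there is $l$ such that $p(N(u,\ell))$ contains all the points $z_i$ with $d(x,z_i)\le2^{-l}$. The closure of the set of these points is a neighborhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCc}, {\rm (ii)$\Rightarrow$(i)}]
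Let $X=\bigcup_{n\in\w}X_n$, where each $X_n$ is closed and Polish. Fix a countable base $\mathcal O$ of $X$ closed under finite unions. Let $I$ be the set of pairs $(n,O)\in\w\times\mathcal O$ with $X_n\cap O\ne\emptyset$. For $\iota=(n,O)\in I$ let $p_\iota:\PP\to O$ be given by Lemma \ref{lParam} for $L=X_n\cap O$. To each continuous $h:X\to[0,1]$ assign the point
\[
c(h):=\big(\widehat{h\circ p_\iota}\big)_{\iota\in I}\in B^I .
\]
Let $\Pi$ be the closure in $B^I$ of the set of these points. By Lemma \ref{lKonig}, $\Pi$ is Polish.

Let $K\subset X$ be nonempty and compact, and put $J:=\{n:K\cap X_n\ne\emptyset\}$. For $n\in J$ choose $O_n\in\mathcal O$ which contains $K$ and lies in the $2^{-n}$-neighborhood of $K$. Put $\iota_n:=(n,O_n)$. Let $u_n\in\UU$ correspond by Lemma \ref{lParam} to the map $p_{\iota_n}$ and the compact set $K\cap X_n$. The set
\[
K^*:=\bigcup_{n\in J}p_{\iota_n}(K_{u_n})
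\]
contains $K$. It is compact, because every neighborhood of $K$ contains all but finitely many $O_n$. Define $\Phi_K:\Pi\to[0,1]$ by
\[
\Phi_K(b):=\sup_{n\in J}b_{\iota_n}(u_n),\qquad b=(b_\iota)_{\iota\in I}\in\Pi.
\]
Then $\Phi_K(c(h))=\max_{K^*}h$.

\begin{claim}\label{clCont}
The function $\Phi_K$ is continuous.
\end{claim}

\begin{proof}
It is lower semicontinuous as a supremum of continuous functions. Let $b\in\Pi$ and $\Phi_K(b)<a'<a$. For $n\in J$ the function $b_{\iota_n}$ is continuous on $\UU$, so there is $\ell_n$ such that $b_{\iota_n}<a'$ on $\UU\cap[u_n|\ell_n]$. Let $D_n$ be the closure of $p_{\iota_n}(N(u_n,\ell_n))$ in $X$. By Lemma \ref{lParam} the interiors of the sets $D_n$ cover $K$. Finitely many of these interiors cover $K$, and their union contains all but finitely many $O_n$. Also, $p_{\iota_n}(K_{u_n})\subset D_n\cap O_n$ for every $n\in J$. Hence $K^*\subset\bigcup_{n\in J_0}D_n$ for some finite $J_0\subset J$.

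Consider the open neighborhood
\[
\mathcal W:=\{b'\in\Pi:\ \|b'_{\iota_n}-b_{\iota_n}\|<a-a'\text{ for all }n\in J_0\}
\]
of $b$. If $c(h)\in\mathcal W$ and $n\in J_0$, then \eqref{eN} shows that $h<a$ on $p_{\iota_n}(N(u_n,\ell_n))$, so $h\le a$ on $D_n$. Thus $\Phi_K(c(h))\le a$. Such points $c(h)$ are dense in $\mathcal W$, and the set $\{\Phi_K\le a\}$ is closed. Therefore $\Phi_K\le a$ on $\mathcal W$, which proves upper semicontinuity.
\end{proof}

By Claim \ref{clCont}, the image $A$ of $\Pi$ under the diagonal map $(\Phi_K)_K$ is an analytic subspace of a Tychonoff cube. The space $C_c(X)$ is cosmic \cite{Mich}, so it has a countable dense subset $D$. Map $C_c(X)$ into the analytic space $A^D$ by sending $f$ to the point with coordinates
\[
\Phi_K\big(c(\min\{1,|f-g|\})\big)=\min\big\{1,\max\nolimits_{K^*}|f-g|\big\},
\]
where $g\in D$ and $K\subset X$ is nonempty and compact. These coordinates are continuous functions of $f$. They generate the compact-open topology, because $D$ is dense and every compact set lies in some $K^*$. So the map is an embedding.
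\end{proof}

\begin{proof}[Proof of Corollary \ref{cMain}]
The space $\PP$ is Polish and not $\sigma$-compact. By Theorems \ref{tCp} and \ref{tCc}, the space $C_c(\PP)$ has an analytic extension and $C_p(\PP)$ has none. In particular $C_c(\PP)$ is not analytic, since its continuous image $C_p(\PP)$ is not.

It remains to see that $\QQ^\w$ is not $F_\sigma$-Polish. Let $X_n$, $n\in\w$, be closed Polish subspaces of $\QQ^\w$. The points extending a given finite sequence of rationals form a closed copy of the non-Polish space $\QQ^\w$, and this copy cannot lie in $X_n$. As $X_n$ is closed, every finite sequence of rationals therefore has a finite prolongation which no point of $X_n$ extends. Doing this for $n=0,1,\dots$ in turn, we get a point outside $\bigcup_nX_n$.
\end{proof}

\begin{remark}
The identity map $C_c(\PP)\to C_p(\PP)$ shows that, unlike analytic spaces and cosmic spaces, the spaces with analytic extensions are not preserved by continuous bijections.
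\end{remark}

We conclude with three questions. For Polish $X$ the space $C_c(X)$ is stratifiable \cite{GR}, and it has an analytic extension by Theorem \ref{tCc}.

\begin{question}
Does every separable stratifiable space have an analytic extension?
\end{question}

By \cite{Mich}, the $\aleph_0$-spaces are the compact-covering images of separable metrizable spaces. So Corollary \ref{cMain} shows that such images need not have analytic extensions.

\begin{question}
Does every regular quotient of a separable metrizable space have an analytic extension?
\end{question}

\begin{question}
For which nonmetrizable $\aleph_0$-spaces $X$ does $C_c(X)$ have an analytic extension?
\end{question}

\end{document}
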